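\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\d{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\title[Optimizers for Hardy--Sobolev interpolation]{Optimizers and optimal exponents for Hardy--Sobolev interpolation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the three-dimensional Hardy--Sobolev interpolation inequality of Dietze and Nam has an optimizer, answering one of their questions. The main tool is a new sharp nonlocal Sobolev inequality. We also obtain partial results on the symmetry of optimizers, and determine the exact range of exponents in the Lorentz space version for all $1<p<d$.
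\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<d$. For $u\in\dot W^{1,p}(\R^d)$ we write
$$
A[u]=\int_{\R^d}|\nabla u|^p,\qquad B_u(y)=\int_{\R^d}\frac{|u(x)|^p}{|x-y|^p}\d x,\qquad B[u]=\sup_{y\in\R^d}B_u(y).
$$
Hardy's inequality says that $A[u]\ge (\frac{d-p}{p})^pB[u]$. Dietze and Nam \cite{DN} showed that the deficit in this bound, interpolated with $B[u]$, can control the critical Sobolev norm. For $p=2$ this happens only when $d=3$, and only with one interpolation exponent. In that case, setting
$$
F(a,b)=\Big(a-\frac b4\Big)b^2,\qquad L[u]=\int_{\R^3}|u|^6,
$$
their main result \cite[Theorem 1]{DN} reads
\begin{equation}\label{eq:DN}
\Lambda:=\inf_{0\ne u\in\dot H^1(\R^3)}\frac{F(A[u],B[u])}{L[u]}>0 .
\end{equation}
The quotient is invariant under the \emph{symmetries} $u\mapsto c\,u(b(\cdot-x_0))$, with $c\in\mathbb C\setminus\{0\}$, $b>0$ and $x_0\in\R^3$. Higher order versions of \eqref{eq:DN} were found by Dao, Do, Lam and Lu \cite{DDLL}.

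For radial functions, with the pole fixed at the origin, the problem reduces to an inequality of Sz.-Nagy \cite{Nagy}. By \cite[Theorem 3(i)]{DN},
\begin{equation}\label{eq:radial}
F(A[u],B_u(0))\ge4\pi^4L[u],\qquad\forall u\in\dot H^1_{\rm rad}(\R^3),
\end{equation}
and equality holds exactly for the multiples and dilates of
\begin{equation}\label{eq:ueta}
u_\eta(x)=\big(|x|^{1-\eta}+|x|^{1+\eta}\big)^{-1/2},\qquad\eta>0 .
\end{equation}
The value $4\pi^4$ is obtained by inserting $u_1$. For $\eta\le1$ the function $u_\eta$ is radially decreasing, so that $B[u_\eta]=B_{u_\eta}(0)$. Hence $\Lambda\le4\pi^4$.

Dietze and Nam asked whether \eqref{eq:DN} has optimizers, and whether these are radial. Our first result settles the question of existence.

\begin{theorem}[Existence of optimizers]\label{thm:1}
The infimum in \eqref{eq:DN} is attained, and
\begin{equation}\label{eq:bounds}
\Big(1-\frac{2}{3\sqrt3}\Big)4\pi^4\le\Lambda\le4\pi^4 .
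\end{equation}
If $\Lambda=4\pi^4$, then every $u_\eta$ with $0<\eta\le1$ is an optimizer. If $\Lambda<4\pi^4$, then every minimizing sequence is relatively compact in $\dot H^1(\R^3)$ up to symmetries.
\end{theorem}

The obstacle is that $A$ and $L$ both grow linearly in the number of widely separated bubbles, while $B$ stays bounded. Thus a minimizing sequence might have $A/B\to\infty$, and in that regime the quotient behaves like $AB^2/L$. To exclude this, one has to compare the best constant for $AB^2/L$ with $\Lambda$, and a bound with an unspecified constant is of no use. The comparison is provided by the next result, in which the number $4\pi^4$ appears again.

\begin{theorem}[Sharp nonlocal Sobolev inequality]\label{thm:2}
For all $0\ne u\in\dot H^1(\R^3)$,
\begin{equation}\label{eq:nonlocal}
\int_{\R^3}|\nabla u|^2\ge4\pi^4\int_{\R^3}|u(x)|^6\left(\int_{\R^3}\frac{|u(y)|^2}{|x-y|^2}\d y\right)^{-2}\d x .
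\end{equation}
Equality holds if and only if $u(x)=(1+|x|^2)^{-1}$ up to symmetries.
\end{theorem}

\begin{remark}
We prove \eqref{eq:nonlocal} by extending $B_u$ harmonically to a half-space in $\R^4$. There we use a divergence-free tensor which goes back to the rigidity arguments of Obata \cite{Obata} and Escobar \cite{Escobar}. In our setting no equation is satisfied on the boundary. We make up for this by adding a correction to Obata's vector field, and the resulting error is controlled by the positivity of $|u|^2$.
\end{remark}

Concerning symmetry, we show that a function can beat the radial constant only if its ratio $A/B$ lies in a compact subinterval of $(3/8,\infty)$.

\begin{theorem}[Radial optimizers]\label{thm:3}
There is $\eps>0$ with the following property. Let $0\ne u\in\dot H^1(\R^3)$, and assume that $A[u]\le(\frac38+\eps)B[u]$, or that $A[u]\ge\eps^{-1}B[u]$, or that $u$ is radial. Then
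\begin{equation}\label{eq:sharp}
F(A[u],B[u])\ge4\pi^4L[u],
\end{equation}
with equality if and only if, up to symmetries, $u=u_\eta$ for some $0<\eta\le1$.
\end{theorem}

\begin{remark}
A direct computation gives $A[u_\eta]/B_{u_\eta}(0)=(2+\eta^2)/8$. Hence all $u_\eta$ with $0<\eta\le1$ are local minimizers of \eqref{eq:DN}. We expect that $\Lambda=4\pi^4$ and that these are the only optimizers. We have \textbf{not} proved this: the range $\frac38+\eps<A/B<\eps^{-1}$ remains open for nonradial functions. By \eqref{eq:bounds}, the best constant $\Lambda^{1/3}$ in the normalization of \cite{DN} is at least $0.85$ times the radial one.
\end{remark}

Finally we turn to general $p$ and to the Lorentz norms $\|\cdot\|_{p^*,r}$, where $p^*=dp/(d-p)$.

\begin{theorem}[Optimal range of exponents]\label{thm:4}
Let $d\ge2$, $1<p<d$, $r\in[p,\infty]$ and $\theta\in[0,1]$. The inequality
\begin{equation}\label{eq:Lorentz}
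\left(A[u]-\Big(\frac{d-p}{p}\Big)^pB[u]\right)^\theta B[u]^{1-\theta}\ge C\|u\|_{p^*,r}^p,\qquad\forall u\in\dot W^{1,p}(\R^d),
\end{equation}
holds with some $C>0$ if and only if
\begin{equation}\label{eq:range}
\frac{p}{\min(r,p^*)}\le\theta\le\frac12\Big(1-\frac pr\Big).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{DN}, the bound \eqref{eq:Lorentz} was proved for $p\ge2$ and $p/\min(r,p^*)\le\theta\le1/p-1/r$. The lower endpoint was shown there to be optimal, and so was the upper one for $p=2$. Our upper endpoint is larger by the factor $p/2$ when $p>2$, and we also cover $p<2$. For the Lebesgue norm $r=p^*$, an inequality exists exactly when $p\ge2d/3$, whereas \cite{DN,DDLL} require $p\ge\max(2,d-1)$.

The upper endpoint is related to the stability of Hardy's inequality, studied by Cianchi and Ferone \cite{CF} and by Banerjee, Ganguly and Sahu \cite{BGS}. For $p\ge2$, the estimate \eqref{eq:sup} below can also be deduced from \cite[Theorem 1.3]{BGS}.
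\end{remark}

Theorem \ref{thm:2} is proved in Section \ref{sec:nonlocal}, Theorems \ref{thm:3} and \ref{thm:1} in Section \ref{sec:3d}, and Theorem \ref{thm:4} in Section \ref{sec:general}, which does not depend on the other two. Until Section \ref{sec:general} we take $d=3$ and $p=2$.

\section{Nonlocal inequality}\label{sec:nonlocal}

Let $\R^4_+=\{X=(x,t):x\in\R^3,\ t>0\}$ and $e=(0,0,0,1)$. In this section $\nabla$ and $\Delta$ act on $X$, while $\nabla_x$ and $\Delta_x$ act on $x$. For $0\ne u\in\dot H^1(\R^3)$ we define
$$
\rho=|u|^2,\qquad W(x,t)=\frac1{2\pi^2}\int_{\R^3}\frac{\rho(y)}{|x-y|^2+t^2}\d y,\qquad t\ge0 .
$$
Then $W$ is positive, it is harmonic in $\R^4_+$, and $-\partial_tW$ is the Poisson integral of $\rho$. On the boundary, $W=B_u/(2\pi^2)=(-\Delta_x)^{-1/2}\rho$.

If $u\in C_c^\infty$, then $W$ is smooth up to the boundary, and
\begin{equation}\label{eq:decay}
W\sim|X|^{-2},\qquad D^kW=O(|X|^{-2-k})\qquad\text{as }|X|\to\infty .
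\end{equation}
By the triangle inequality and Hardy's inequality, the map $u\mapsto W^{1/2}$ is Lipschitz from $\dot H^1$ to $L^\infty$. So for every $u\in\dot H^1$ the function $W$ is continuous for $t\ge0$ and vanishes at infinity. In particular, the supremum defining $B[u]$ is attained.

\subsection{Proof of Theorem \ref{thm:2}}
In Steps 1--3 we assume $0\ne u\in C_c^\infty(\R^3)$.

\medskip\noindent
{\bf Step 1: A divergence identity.} Set
$$
\Phi=\frac1W,\qquad P=\frac{|\nabla\Phi|^2}{2\Phi},\qquad E=D^2\Phi-P\,\mathrm{Id}.
$$
Since $W$ is harmonic, $\Delta\Phi=4P$, so the symmetric matrix $E$ is trace-free. Differentiation gives
$$
\nabla P=\frac{E\nabla\Phi}{\Phi},\qquad\Div E=\nabla\Delta\Phi-\nabla P=3\nabla P .
$$
Therefore $\Div(\Phi^{-3}E)=0$. Next, let $\chi=\partial_t\Phi-tP$. Then
$$
\nabla\chi=Ee-t\nabla P=En,\qquad\text{where } n=e+t\frac{\nabla W}{W}.
$$
For the vector field $Z=\nabla\Phi+\chi e$ we thus obtain
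\begin{equation}\label{eq:div}
\Div(\Phi^{-3}EZ)=\Phi^{-3}\big(|E|^2+En\cdot Ee\big),
\end{equation}
where $|E|$ is the Hilbert--Schmidt norm.

\medskip\noindent
{\bf Step 2: Positivity.} Write $Y=(y,0)$. The vector $n(X)$ is the average of
$$
e-2\,\frac{e\cdot(X-Y)}{|X-Y|^2}\,(X-Y)
$$
with respect to the probability measure proportional to $\rho(y)|X-Y|^{-2}\d y$. Each of these vectors is a reflection of $e$, so $|n|\le1$.

Since $E$ is a trace-free $4\times4$ matrix, each eigenvalue $\lambda$ is minus the sum of the other three. Hence $\lambda^2\le3(|E|^2-\lambda^2)$, that is, $\lambda^2\le\frac34|E|^2$. It follows that
\begin{equation}\label{eq:pos}
|E|^2+En\cdot Ee\ge\tfrac14|E|^2 .
\end{equation}

\medskip\noindent
{\bf Step 3: The boundary term.} By \eqref{eq:decay} we have $\Phi^{-3}EZ=O(|X|^{-5})$, so there is no flux at infinity. Integrating \eqref{eq:div} and using \eqref{eq:pos}, we get
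\begin{equation}\label{eq:flux}
-\int_{t=0}\Phi^{-3}\,e\cdot EZ\d x\ge\frac14\int_{\R^4_+}W^3|E|^2 .
\end{equation}
On $\{t=0\}$ put $f=\partial_t\Phi=\rho/W^2$, which has compact support. There we have
$$
Z=(\nabla_x\Phi,2f),\qquad e\cdot Ee=3P-\Delta_x\Phi,\qquad 2P=\frac{f^2+|\nabla_x\Phi|^2}{\Phi}.
$$
Consequently $e\cdot EZ=\nabla_xf\cdot\nabla_x\Phi+2f(3P-\Delta_x\Phi)$. Integrating the first term by parts yields
\begin{align*}
\int_{t=0}\Phi^{-3}\,e\cdot EZ\d x
&=3\int_{\R^3}\frac{f}{\Phi^3}\left(\frac{f^2}{\Phi}+\frac{2|\nabla_x\Phi|^2}{\Phi}-\Delta_x\Phi\right)\\
&=3\int_{\R^3}\left(\frac{\rho^3}{W^2}+\rho\,\frac{\Delta_xW}{W}\right),
\end{align*}
where we used $\Delta_xW=\Phi^{-2}(2|\nabla_x\Phi|^2/\Phi-\Delta_x\Phi)$. On the other hand, the ground state representation gives
$$
A[u]+\int_{\R^3}\rho\,\frac{\Delta_xW}{W}=\int_{\R^3}W^2\,|\nabla_x(u/W)|^2\ge0 .
$$
Combining these two identities with \eqref{eq:flux}, we arrive at
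\begin{equation}\label{eq:remainder}
A[u]\ge\int_{\R^3}\frac{\rho^3}{W^2}+\frac1{12}\int_{\R^4_+}W^3|E|^2 .
\end{equation}

\medskip\noindent
{\bf Step 4: Conclusion.} Let $0\ne u\in\dot H^1$, and approximate it by functions in $C_c^\infty$. The corresponding potentials converge uniformly. Being harmonic, they also converge with all derivatives locally in $\R^4_+$. By Fatou's lemma, \eqref{eq:remainder} holds for $u$. Since $W=B_u/(2\pi^2)$ on the boundary, this proves \eqref{eq:nonlocal}.

Suppose that equality holds. Then $E=0$, so $\nabla P=0$, and the constant $P$ is positive because $W$ is not constant. From $D^2\Phi=P\,\mathrm{Id}$ and $|\nabla\Phi|^2=2P\Phi$ we get $\Phi=\frac P2|X-X_0|^2$. As $W$ is bounded, $X_0=(x_0,-b)$ with $b>0$. Hence
$$
|u(x)|^2=-\partial_tW(x,0)=c\,(b^2+|x-x_0|^2)^{-2}
$$
for some $c>0$. Applying \eqref{eq:nonlocal} to $|u|$ shows that $A[|u|]=A[u]$, so the phase of $u$ is constant.

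Conversely, for $u=(1+|x|^2)^{-1}$ we have $W=\frac12(|x|^2+(1+t)^2)^{-1}$, and both sides of \eqref{eq:nonlocal} equal $\pi^2/2$. \qed

\subsection{A strict gap}
Theorem \ref{thm:2} implies that
\begin{equation}\label{eq:AB2}
4\pi^4L[u]\le A[u]B[u]^2 .
\end{equation}
This is enough for Theorem \ref{thm:1}. For Theorem \ref{thm:3} we need to know that it is not sharp.

\begin{lemma}\label{lem:gap}
There is $\kappa<1$ such that $4\pi^4L[u]\le\kappa A[u]B[u]^2$ for all $u\in\dot H^1(\R^3)$.
\end{lemma}

\begin{proof}
We may assume $u\in C_c^\infty$ and $B[u]=2\pi^2$, so that $W\le1$. We must show that $L\le\kappa A$. By Theorem \ref{thm:2},
\begin{equation}\label{eq:D}
A-L\ge\int_{\R^3}\rho^3(W^{-2}-1)\ge\|(1-W)u\|_{L^6(\R^3)}^6 .
\end{equation}
The function $q=-\partial_tW$ is harmonic, with $q=\rho$ and $\partial_tq=\Delta_xW$ on the boundary. Green's formula and the pointwise bound $|\nabla q|^2\ge\nabla(q^2/W)\cdot\nabla W$ give
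$$
\int_{\R^3}\nabla_x\rho\cdot\nabla_xW=\int_{\R^4_+}|\nabla q|^2\ge\int_{\R^3}\frac{\rho^3}{W}\ge L .
$$
By the Cauchy--Schwarz inequality, $J:=\int_{\R^3}\rho|\nabla_xW|^2\ge L^2/(4A)$.

To bound $J$ from above, we integrate by parts and use H\"older's inequality:
\begin{align*}
J&=\int_{\R^3}(1-W)\big(\nabla_x\rho\cdot\nabla_xW+\rho\,\Delta_xW\big)\\
&\le\|(1-W)u\|_6\Big(2A^{1/2}\|\nabla_xW\|_3+L^{1/6}\|\Delta_xW\|_{3/2}\Big),
\end{align*}
with all norms taken on $\R^3$. The Riesz transforms are bounded on $L^3$ and $L^{3/2}$ \cite{Stein}, so
$$
\|\nabla_xW\|_3\lesssim\|\rho\|_3=L^{1/3},\qquad\|\Delta_xW\|_{3/2}\lesssim\|\nabla_x\rho\|_{3/2}\le2L^{1/6}A^{1/2}.
$$
Together with \eqref{eq:D}, this gives $L^2/A\lesssim(A-L)^{1/6}L^{1/3}A^{1/2}$. Equivalently, $1-L/A\gtrsim(L/A)^{10}$, so $L/A$ is bounded away from $1$.
\end{proof}

\section{Three-dimensional case}\label{sec:3d}

Since $\partial_bF=b(2a-\frac34b)$, the function $F(a,\cdot)$ is strictly increasing on $[0,\frac83a]$ and strictly decreasing on $[\frac83a,\infty)$. We write $U=u_1=(1+|x|^2)^{-1/2}$, for which
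$$
A[U]=\frac{3\pi^2}4,\qquad B[U]=B_U(0)=2\pi^2,\qquad L[U]=\frac{\pi^2}4 .
$$
We will use two classical facts about $U$.

First, the sharp Sobolev inequality reads $A[u]^3\ge\frac{27}{16}\pi^4L[u]$. Every optimizing sequence has a subsequence which, up to symmetries, converges to $U$ in $\dot H^1$ \cite{Talenti,Lions}.

Second, the lowest eigenvalues of $-\Delta\phi=\lambda U^4\phi$ on $\dot H^1$ are $3$, $15$ and $35$. The first two eigenspaces are spanned by $\partial_1U,\partial_2U,\partial_3U$ and by two radial functions \cite{BE}.

\subsection{Proof of Theorem \ref{thm:3}}
We have seen that $u_\eta$ gives equality in \eqref{eq:sharp} when $\eta\le1$. For the rest we distinguish four cases.

\medskip\noindent
{\bf Case 1:} $A[u]\le\frac38B[u]$. This is the rearrangement argument of \cite{DN}, with the constants kept. Let $u^*$ be the symmetric decreasing rearrangement of $|u|$. Then $A[u^*]\le A[u]$, $B[u]\le B_{u^*}(0)$ and $L[u^*]=L[u]$. By the monotonicity of $F$ and \eqref{eq:radial},
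$$
F(A[u],B[u])\ge F(A[u],B_{u^*}(0))\ge F(A[u^*],B_{u^*}(0))\ge4\pi^4L[u].
$$
Suppose that equality holds, and translate $u$ so that $B[u]=B_u(0)$. Then $B_u(0)=B_{u^*}(0)$, which forces $|u|=u^*$ by \cite[Theorem 3.4]{LL}. Moreover, $u^*$ is a multiple of a dilate of some $u_\eta$, and $\eta\le1$ because $u^*$ is decreasing. Finally $A[u]=A[|u|]$, and $|u|$ is locally bounded away from zero, so the phase of $u$ is constant.

\medskip\noindent
{\bf Case 2:} $u$ is radial and $A[u]>\frac38B[u]$. Now
$$
F(A[u],B[u])\ge F(A[u],B_u(0))\ge4\pi^4L[u].
$$
If equality holds, then $B[u]=B_u(0)$ and $u=u_\eta$ up to a multiple and a dilation. Here $\eta>1$, since $(2+\eta^2)/8>3/8$. We show that this is impossible.

For $|y|=R$, integration in polar coordinates gives
$$
B_{u_\eta}(y)-B_{u_\eta}(0)=4\pi R^\eta\int_0^\infty\frac{s^{\eta-1}\,k(s)}{1+(Rs)^{2\eta}}\d s,\qquad k(s)=\frac s2\log\left|\frac{1+s}{1-s}\right|-1 .
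$$
The function $k$ increases from $-1$ to $\infty$ on $(0,1)$ and is positive on $(1,\infty)$. So it changes sign exactly once, at some $s_0\in(0,1)$. Its primitive $\frac{s^2-1}4\log|\frac{1+s}{1-s}|-\frac s2$ vanishes at $0$ and at $\infty$, so $\int_0^\infty k=0$. By monotone convergence on $(0,s_0)$ and on $(s_0,\infty)$, the integral above tends, as $R\to0$, to
$$
\int_0^\infty\big(s^{\eta-1}-s_0^{\eta-1}\big)k(s)\d s\in(0,\infty].
$$
Hence $B[u_\eta]>B_{u_\eta}(0)$, and \eqref{eq:sharp} is strict in this case.

\medskip\noindent
{\bf Case 3:} $\frac38B[u]<A[u]\le(\frac38+\eps)B[u]$. We claim that \eqref{eq:sharp} holds strictly if $\eps$ is small. Otherwise there are $w_n\ne0$ such that
\begin{equation}\label{eq:contra}
\frac38<\frac{A[w_n]}{B[w_n]}\to\frac38,\qquad F(A[w_n],B[w_n])\le4\pi^4L[w_n].
\end{equation}
Replacing $w_n$ by $|w_n|$ keeps $B$ and $L$ and does not increase $A$. By Case 1, it cannot bring the ratio $A/B$ down to $3/8$ or below. So we may assume $w_n\ge0$.

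From \eqref{eq:contra} we get $\limsup A[w_n]^3/L[w_n]\le\frac{27}{16}\pi^4$. After applying symmetries and passing to a subsequence, we therefore have $w_n\to U$ in $\dot H^1$.

The $C^1$ functions $y\mapsto\int w_n(x+y)U(x)^5\d x$ converge uniformly to $y\mapsto\int U(x+y)U(x)^5\d x$. This limit vanishes at infinity, and its only maximum point is $0$, by H\"older's inequality. So for large $n$ they have maximum points $y_n\to0$. Translating by $y_n$, we may assume in addition that
$$
\int_{\R^3}w_nU^4\partial_jU=0,\qquad j=1,2,3 .
$$

Write $w_n=v_n+\phi_n$, where $v_n$ is the spherical average of $w_n$. Then $v_n\to U$ and $\phi_n\to0$ in $\dot H^1$. In $L^2(U^4\d x)$, the function $\phi_n$ is orthogonal to all radial functions and to each $\partial_jU$. Hence
$$
A[\phi_n]\ge35\int_{\R^3}U^4\phi_n^2 .
$$
Both $A[w_n]=A[v_n]+A[\phi_n]$ and $B_{w_n}(0)=B_{v_n}(0)+B_{\phi_n}(0)$ hold exactly, and $B_{\phi_n}(0)\le4A[\phi_n]$. At the point $(A[U],B_U(0))$ we have $\partial_aF=4\pi^4$ and $\partial_bF=0$. So the mean value theorem gives
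$$
F(A[w_n],B_{w_n}(0))=F(A[v_n],B_{v_n}(0))+(4\pi^4+o(1))A[\phi_n].
$$
Since $\int v_n^5\phi_n=0$, H\"older's and Sobolev's inequalities give
$$
L[w_n]=L[v_n]+15\int_{\R^3}U^4\phi_n^2+o(1)A[\phi_n].
$$
Finally, $F(A[w_n],B[w_n])\ge F(A[w_n],B_{w_n}(0))$ because $B[w_n]<\frac83A[w_n]$. Applying \eqref{eq:radial} to $v_n$, we conclude that
$$
0\ge F(A[w_n],B[w_n])-4\pi^4L[w_n]\ge4\pi^4\Big(1-\frac{15}{35}+o(1)\Big)A[\phi_n].
$$
Thus $w_n$ is radial for large $n$, and \eqref{eq:contra} contradicts Case 2.

\medskip\noindent
{\bf Case 4:} $A[u]\ge\eps^{-1}B[u]$. If $\eps<4(1-\kappa)$, then Lemma \ref{lem:gap} yields
$$
F(A[u],B[u])\ge\Big(1-\frac\eps4\Big)A[u]B[u]^2>4\pi^4L[u].
$$
This finishes the proof of Theorem \ref{thm:3}. \qed

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of \eqref{eq:bounds}]
Only the lower bound remains to be shown. Let $\tau=A[u]/B[u]$. By Theorem \ref{thm:3} we may assume $\tau\ge3/8$. Using \eqref{eq:AB2} and the sharp Sobolev inequality, we find
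$$
\frac{F(A[u],B[u])}{4\pi^4L[u]}\ge\max\left\{1-\frac1{4\tau},\ \Big(1-\frac1{4\tau}\Big)\frac{27}{64\tau^2}\right\}.
$$
On $[3/8,\infty)$ the first function increases and the second decreases. They meet at $\tau=3\sqrt3/8$, where their value is $1-2/(3\sqrt3)$.
\end{proof}

\begin{proof}[Proof of the existence of optimizers]
If $\Lambda=4\pi^4$, then $u_\eta$ is an optimizer for every $\eta\le1$. Assume from now on that $\Lambda<4\pi^4$. Let $w_n$ be a minimizing sequence, normalized by $B[w_n]=1$, so that
\begin{equation}\label{eq:minseq}
A[w_n]=\frac14+(\Lambda+o(1))L[w_n].
\end{equation}

\medskip\noindent
{\bf Step 1: A nonzero weak limit.} By \eqref{eq:AB2} we have $A[w_n]\ge4\pi^4L[w_n]$. Hence
$$
(4\pi^4-\Lambda+o(1))L[w_n]\le\frac14,
$$
and $L[w_n]$ and $A[w_n]$ are bounded. By Theorem \ref{thm:3}, $A[w_n]>3/8$ for large $n$. So \eqref{eq:minseq} shows that $L[w_n]$ is also bounded away from zero.

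By Lemma \ref{lem:Morrey} below, with $r=6$, there are cubes $Q_n$ of side length $\ell_n$ such that $\ell_n^{-2}\int_{Q_n}|w_n|^2\gtrsim1$. The maps $w\mapsto\ell^{1/2}w(\ell\,\cdot+x_0)$ preserve $A$, $B$ and $L$, so we may take $Q_n$ to be the unit cube. By Rellich's theorem, a subsequence converges weakly in $\dot H^1$ and almost everywhere to some $u\ne0$.

\medskip\noindent
{\bf Step 2: Splitting.} Let $v_n=w_n-u$. By weak convergence and the Brezis--Lieb lemma \cite{BL},
\begin{equation}\label{eq:split}
A[w_n]=A[u]+A[v_n]+o(1),\qquad L[w_n]=L[u]+L[v_n]+o(1).
\end{equation}
We claim that also
\begin{equation}\label{eq:cross}
\sup_{y\in\R^3}\int_{\R^3}\frac{|u(x)||v_n(x)|}{|x-y|^2}\d x\to0 .
\end{equation}
By the Cauchy--Schwarz and Hardy inequalities, it suffices to check this with $u$ replaced by a function in $C_c^\infty$. Then it follows from H\"older's inequality, since $v_n\to0$ in $L^4_{\rm loc}$ and $|x|^{-2}\in L^{4/3}_{\rm loc}$.

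By \eqref{eq:cross}, $B_{w_n}=B_u+B_{v_n}+o(1)$ uniformly on $\R^3$. Put $\beta=B[u]$ and, along a subsequence, $\gamma=\lim B[v_n]$. Then
$$
0<\beta\le1,\qquad0\le\gamma\le1,\qquad\beta+\gamma\ge1 .
$$

\medskip\noindent
{\bf Step 3: Compactness.} The definition of $\Lambda$, together with $\gamma\le1$, gives
$$
A[u]\ge\frac\beta4+\frac{\Lambda L[u]}{\beta^2},\qquad A[v_n]\ge\frac\gamma4+\Lambda L[v_n]+o(1).
$$
Adding these bounds and using \eqref{eq:minseq} and \eqref{eq:split}, we obtain
$$
0\ge\frac{\beta+\gamma-1}4+\Lambda L[u]\Big(\frac1{\beta^2}-1\Big).
$$
Both terms on the right are nonnegative, so $\beta=1$ and $\gamma=0$. Then $L[v_n]\to0$ by \eqref{eq:AB2}, and
$$
\lim_{n\to\infty}A[w_n]=\frac14+\Lambda L[u]\le A[u].
$$
Hence $w_n\to u$ strongly in $\dot H^1$, and $u$ is an optimizer.
\end{proof}

\section{General case}\label{sec:general}

In this section we prove Theorem \ref{thm:4}. Implicit constants depend only on $d,p,r,\theta$. We set
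$$
\alpha=\frac{d-p}p,\qquad\theta_0=\frac p{\min(r,p^*)},\qquad\theta_1=\frac12\Big(1-\frac pr\Big).
$$

\subsection{Two preliminary estimates}
Let $m[u]=\sup_Q\ell(Q)^{-p}\int_Q|u|^p$, where the supremum runs over cubes $Q$ and $\ell(Q)$ is the side length. Clearly $m[u]\lesssim B[u]$. The next lemma is due to Palatucci and Pisante \cite{PP} for $r=p^*$, and it was extended to $r<p^*$ in \cite{DN}, where $p\ge2$ is assumed. We include a short proof based on Maz'ya's truncation method \cite{Mazya}.

\begin{lemma}\label{lem:Morrey}
If $1<p<d$ and $p\le r\le p^*$, then $\|u\|_{p^*,r}^r\lesssim A[u]\,m[u]^{r/p-1}$.
\end{lemma}

\begin{proof}
Let $u\ne0$. For $j\in\mathbb Z$ put
$$
g_j=\min\{(|u|-2^j)_+,2^j\},\qquad a_j=2^{jp^*}|\{|u|>2^{j+1}\}| .
$$
Then $\sum_jA[g_j]\le A[u]$ and $\|u\|_{p^*,r}^r\sim\sum_ja_j^{r/p^*}$. Sobolev's inequality gives $a_j^{p/p^*}\lesssim A[g_j]$.

Now tile $\R^d$ by cubes of side length $\ell$, where $\ell^{d-p}=2^{1-jp}m[u]$. By Chebyshev's inequality, $g_j$ vanishes on at least half of each cube. Poincar\'e's inequality therefore gives $\|g_j\|_p^p\lesssim\ell^pA[g_j]$. Since $p^*-p=p^2/(d-p)$, this implies
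$$
a_j\le2^{j(p^*-p)}\|g_j\|_p^p\lesssim m[u]^{p/(d-p)}A[g_j].
$$
With $\sigma=(r-p)/(p^*-p)\in[0,1]$, the two bounds combine to
$$
a_j^{r/p^*}=\big(a_j^{p/p^*}\big)^{1-\sigma}a_j^\sigma\lesssim m[u]^{r/p-1}A[g_j].
$$
It remains to sum over $j$.
\end{proof}

Next, let $u\in\dot W^{1,p}$ be nonnegative and radially decreasing, and write $u(x)=|x|^{-\alpha}\psi(\log|x|)$. Then $\psi\in W^{1,p}(\R)$ and
\begin{equation}\label{eq:EF}
A[u]=|\mathbb S^{d-1}|\int_\R|\alpha\psi-\psi'|^p,\qquad B[u]=|\mathbb S^{d-1}|\int_\R\psi^p,\qquad\|u\|_{p^*,r}\sim\|\psi\|_{L^r(\R)} .
\end{equation}
For $s\ge0$ and $t\in\R$, not both zero, we have
$$
|s-t|^p-s^p+ps^{p-1}t\sim(s+|t|)^{p-2}t^2 .
$$
Indeed, by homogeneity we may assume $s+|t|=1$. The claim then follows from Taylor's formula for small $t$, and from strict convexity and compactness otherwise. Since $\int\psi^{p-1}\psi'=0$, we obtain
\begin{equation}\label{eq:deficit}
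\delta[u]:=A[u]-\alpha^pB[u]\sim\int_\R(\psi+|\psi'|)^{p-2}|\psi'|^2 ,
\end{equation}
where the integrand is understood to vanish when $\psi'=0$. By the Cauchy--Schwarz inequality, \eqref{eq:EF} and Hardy's inequality,
\begin{equation}\label{eq:sup}
\|\psi\|_\infty^p\le p\int_\R(\psi+|\psi'|)^{p-1}|\psi'|\lesssim\delta[u]^{1/2}\left(\int_\R(\psi+|\psi'|)^p\right)^{1/2}\lesssim\delta[u]^{1/2}A[u]^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:4}}
We write $\delta[u]=A[u]-\alpha^pB[u]$ for general $u$ as well.

\begin{proof}[Proof of \eqref{eq:Lorentz}]
Let $\theta_0\le\theta\le\theta_1$. We use the same dichotomy as \cite{DN}.

\medskip\noindent
{\bf Case 1:} $\alpha^pB[u]\le A[u]/2$. Then $\delta[u]\sim A[u]$. We use Lemma \ref{lem:Morrey}, the embedding $L^{p^*}\subset L^{p^*,r}$ when $r\ge p^*$, and $B[u]\lesssim A[u]$. This gives
$$
\|u\|_{p^*,r}^p\lesssim A[u]^{\theta_0}B[u]^{1-\theta_0}\lesssim\delta[u]^\theta B[u]^{1-\theta}.
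$$

\medskip\noindent
{\bf Case 2:} $\alpha^pB[u]>A[u]/2$. The rearrangement inequalities and Hardy's inequality give
$$
\alpha^pB[u]\le\alpha^pB[u^*]\le A[u^*]\le A[u]<2\alpha^pB[u].
$$
Thus $A[u^*]\sim B[u^*]\sim B[u]$ and $\delta[u^*]\le\delta[u]\lesssim B[u]$. Applying \eqref{eq:EF} and \eqref{eq:sup} to $u^*$, we get
$$
\|u\|_{p^*,r}^p\sim\|\psi\|_r^p\le\big(\|\psi\|_\infty^p\big)^{1-p/r}\big(\|\psi\|_p^p\big)^{p/r}\lesssim\delta[u]^{\theta_1}B[u]^{1-\theta_1}\lesssim\delta[u]^\theta B[u]^{1-\theta}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the necessity of \eqref{eq:range}]
Assume that \eqref{eq:Lorentz} holds. We use the trial functions of \cite{DN}. The two-sided bound \eqref{eq:deficit} makes the first of them effective for every $p$.

Take $\psi(s)=e^{-\eps|s|}$ with $0<\eps<\alpha$, so that $u$ is radially decreasing. By \eqref{eq:EF} and \eqref{eq:deficit},
$$
\delta[u]\sim\eps,\qquad B[u]\sim\eps^{-1},\qquad\|u\|_{p^*,r}^p\sim\eps^{-p/r}.
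$$
Hence $\eps^{2\theta-1}\gtrsim\eps^{-p/r}$ as $\eps\to0$, which means $\theta\le\theta_1$.

Next, fix $0\le\varphi\in C_c^\infty(\R^d)$ with $\varphi=1$ on the unit ball, and let
$$
u(x)=\sum_{j=1}^N\lambda_j\,\varphi\big(\lambda_j^{1/\alpha}(x-x_j)\big),\qquad\lambda_j>0 .
$$
All summands have the same values of $A$ and of $B$. If the points $x_j$ are far enough apart, then $\delta[u]\le A[u]\sim N$ and $B[u]\sim1$. So \eqref{eq:Lorentz} gives $\|u\|_{p^*,r}^p\lesssim N^\theta$.

The choice $\lambda_j=1$ gives $\|u\|_{p^*,r}^p\sim N^{p/p^*}$, so $\theta\ge p/p^*$. The choice $\lambda_j=2^j$ gives $|\{u\ge2^j\}|\gtrsim2^{-jp^*}$ for $1\le j\le N$. Then $\|u\|_{p^*,r}^p\gtrsim N^{p/r}$, so $\theta\ge p/r$. Therefore $\theta\ge\theta_0$.
\end{proof}

\end{document}
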